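\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\lr}[1]{\langle #1\rangle}

\title{A criterion for fixed point equivalences of equivariant module spectra}
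\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for passage to fixed points to be a Quillen equivalence on modules over an equivariant ring spectrum, with no restriction on the compact Lie group, the normal subgroup or the ring. For Landweber exact coefficients we determine all groups for which the Eilenberg--Moore equivalence holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
An equivariant module spectrum usually carries more information than its fixed points. Greenlees and Shipley \cite{GS} observed that two familiar theorems describe situations in which it does not. One identifies $G$-spectra concentrated over a normal subgroup $N$ with $G/N$-spectra, and the other is the Eilenberg--Moore theorem for Borel constructions. They obtained these and further examples from a range of sufficient conditions.

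Here we give a criterion that is both necessary and sufficient (Section \ref{sec:main}). It rests on a fact that does not involve rings: the universal space isolating a conjugacy class of subgroups is built from representation spheres (Section \ref{sec:spheres}). In the Eilenberg--Moore setting the criterion becomes a condition on centralizers (Section \ref{sec:EM}), and for many coefficient rings it becomes an explicit list of groups (Section \ref{sec:connected}).

\subsection{Context}\label{subsec:context}
Let $G$ be a compact Lie group, $N$ a closed normal subgroup and $R$ a ring $G$-spectrum. The \emph{fixed point adjunction} is the Quillen pair
$$R\otimes_{R^N}\mathrm{inf}(\cdot):\ \mbox{$R^N$-mod-$G/N$-spectra}\ \rightleftarrows\ \mbox{$R$-mod-$G$-spectra}\ :\Psi^N ,$$
where $\Psi^N$ takes Lewis--May fixed points.

Even for $N=G=C_p$ it can fail to be an equivalence in two different ways. If $R$ represents rational Borel cohomology, then $\Psi^G$ kills every non-trivial simple $\Q G$-module. If $R$ represents the constant Mackey functor $\Fp$, there are no non-trivial simple $\Fp G$-modules. However $\Psi^G$ now kills the Mackey functor with value $\Fp$ at $G/1$ and $0$ at $G/G$, which becomes visible only after suspension by a representation.

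\subsection{The case at hand}
We show that all failures are of these two kinds. Write $W_G(H)=N_G(H)/H$. It acts on the geometric fixed point spectrum $\Phi^HR$, and it contains $W_{HN}(H)$ as a normal subgroup. Theorem \ref{thm:main} states that \emph{the fixed point adjunction is a Quillen equivalence if and only if the following two conditions hold.}
\begin{itemize}
\item[(S)] For each complex representation $V$ of $G$, the module $R\sm S^{-V}$ is built from the modules $R\sm G/L_+$ with $L\supseteq N$.
\item[(W)] For each subgroup $H$, if $X$ is a $\Phi^HR$-module in spectra with $W_G(H)$-action and $X_{hW_{HN}(H)}\simeq *$, then $X\simeq *$.
\end{itemize}
Thom isomorphisms imply (S), and if $G$ is finite only the regular representation needs to be checked. Condition (W) treats one subgroup at a time and involves only ordinary homotopy orbits. If $G$ is $p$-toral and $p$ is nilpotent in $R$, then (S) alone is necessary and sufficient (Corollary \ref{cor:ptoral}).

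The Eilenberg--Moore case is $N=G$ and $R=F(EG_+,k)$. Theorem \ref{thm:borel} gives a criterion for every $MU$-algebra $k$, in terms of centralizers of abelian subgroups. For $k$ non-zero and Landweber exact, Theorem \ref{thm:landweber} shows that the adjunction is an equivalence exactly when
\begin{itemize}
\item $G$ is connected,
\item $\pi_1G$ has no $p$-torsion whenever $k_*/p\neq 0$, and
\item $H_*(G;\Z)$ has no $p$-torsion whenever $k_*/(p,v_1)\neq0$.
\end{itemize}
We also give explicit answers for ordinary cohomology, for $K(1)$ and $K(2)$ with $G$ connected, and for equivariant $K$-theory. We do not obtain the list of groups for every $K(n)$ with $n\geq3$; see Remark \ref{rem:open}.

\subsection{Relationship to other results}
Greenlees and Shipley treat rings concentrated over $N$, complex stable rings for tori, certain rings for finite $p$-groups, and ordinary Borel cohomology. (Our references to \cite{GS} use the numbering of the 2013 preprint.) Mathew, Naumann and Noel \cite[\S\S7--8]{MNN} added Borel theories for connected groups with polynomial cohomology, and equivariant $K$-theory for connected groups with torsion-free fundamental group. These are all sufficient conditions. For tori, Linskens, Meier and Neugebauer \cite[\S6.1]{LMN}, following \cite{GS}, characterize the equivalence by a condition on representation spheres. We know of no earlier criterion for general compact Lie groups.

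The restriction on $\pi_1G$ in $K$-theory goes back to Hodgkin \cite{Hod}. Convergence of the Eilenberg--Moore spectral sequence in Morava $K$-theory is studied in \cite{JO} for polynomial $p$-compact groups, and in \cite{Bauer,HL,BCSY} for $\pi$-finite spaces.

Several of our methods have precedents. The use of flag manifolds is Quillen's, in the form given in \cite{MNN}. The Stiefel manifolds of Section \ref{sec:spheres} play the part that Chern classes play in the completion theorem of La Vecchia \cite{LaV} and Schwede \cite{Sch}. Representation spheres have a related role in the twisted cohomology of permutation modules \cite{GM}. The obstructions in Proposition \ref{prop:heights} come from the twists of Morava $K$-theory studied in \cite{SW}.

\section{Preliminaries}

\subsection{Building modules}
Subgroups are closed, representations are unitary and finite dimensional, and $|V|$ denotes real dimension. Ring spectra are associative, modules are left modules unless otherwise stated, and all functors are derived. A set of objects \emph{builds} the objects of the localizing subcategory it generates, and \emph{finitely builds} those of the thick subcategory. We call $R$ \emph{complex stable} if $R\sm S^V\simeq\Sigma^{|V|}R$ as $R$-modules for every representation $V$ of $G$.

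Let $\cB$ be the localizing subcategory generated by the modules $R\sm G/L_+$ with $L\supseteq N$. Then $\Psi^NM\simeq *$ exactly when every map from an object of $\cB$ to $M$ is null. The next lemma is a form of the cellularization argument of \cite[\S4]{GS}.

\begin{lemma}\label{lem:formal}
The following are equivalent.
\begin{enumerate}
\item The fixed point adjunction is a Quillen equivalence.
\item If $\Psi^NM\simeq *$ then $M\simeq *$.
\item Each $R\sm G/H_+$ is finitely built from the $R\sm G/L_+$ with $L\supseteq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite $G/N$-spectrum $Z$, duality gives $(R\sm \mathrm{inf}\,Z)^N\simeq R^N\sm Z$. Both adjoints preserve sums, so the unit is always an equivalence. Hence $\Psi^N$ kills the cofibre of the counit, and (1) is equivalent to (2). Condition (2) says that $\cB$ contains every module. This is equivalent to (3), since a compact object built from compact objects is finitely built from them.
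\end{proof}

\subsection{Universal spaces and geometric fixed points}
For a family $\cF$ of subgroups we have the cofibre sequence $E\cF_+\to S^0\to\Et\cF$. Write $[\leq H]$, $[<H]$ and $[\not\geq H]$ for the families defined by subconjugacy, and put
$$E_G\lr{H}=E[\leq H]_+\sm\Et[<H].$$

A \emph{spectrum with $\Gamma$-action} means a functor from $B\Gamma$ to spectra. We regard $\Phi^H$ as a symmetric monoidal, colimit preserving functor to spectra with $W_G(H)$-action. It takes the suspension spectrum of $Y$ to that of $Y^H$, and the functors $\Phi^H$ jointly detect equivalences. We use the standard formula
\begin{equation}\label{eq:stratum}
(E_G\lr{H}\sm X)^G\simeq (S^{\Ad}\sm\Phi^HX)_{hW_G(H)},
\end{equation}
where $\Ad$ is the real adjoint representation of $W_G(H)$. It follows from the Wirthm\"uller and Adams isomorphisms \cite[II.6, II.7]{LMS}, because $E_G\lr{H}$ is induced from $N_G(H)$ and $H$ fixes no non-zero tangent vector at the identity coset of $G/N_G(H)$.

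\subsection{Morava $K$-theories}
The letter $K$ always denotes one of the spectra $H\Q$, $H\Fp$ or $K(n)$, for a prime $p$ and $1\leq n<\infty$. We call all of these Morava $K$-theories. We give each an $MU$-algebra structure \cite{Ang}, and we give it the trivial action of any group in sight. Every $K$-module is a wedge of suspensions of $K$. By the nilpotence theorem \cite{HS}, every non-zero ring spectrum $\Lambda$ has $K\sm\Lambda\not\simeq *$ for some $K$.

\begin{lemma}\label{lem:chromatic}
If the fixed point adjunction is an equivalence for every $K\sm R$, then it is an equivalence for $R$.
\end{lemma}

\begin{proof}
Suppose that $R\sm G/H_+\notin\cB$, and let $M\not\simeq *$ be its localization away from $\cB$. Then $\Psi^NM\simeq *$, and
$$M^H\simeq\Hom_R(R\sm G/H_+,M)\simeq\Hom_R(M,M)$$
is a non-zero ring spectrum. Choose $K$ with $K\sm M^H\not\simeq *$. Then $K\sm M$ is a non-zero $K\sm R$-module killed by $\Psi^N$.
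\end{proof}

\section{Universal spaces from representation spheres}\label{sec:spheres}

In this section there is no ring. We show that representation spheres suffice to separate the conjugacy classes of subgroups.

\subsection{Stiefel manifolds}
For a representation $V$, let $Y_d(V)$ be the $G$-manifold of linear isometric embeddings $\C^d\to V$. It has an $H$-fixed point exactly when $H$ lies in the family
$$\cF(V,d)=\{H\mid \dim_\C V^H\geq d\}.$$

\begin{lemma}\label{lem:stiefel}
The $G$-spectrum $Y_d(V)_+$ is finitely built from $S^0,S^V,\dots,S^{dV}$.
\end{lemma}

\begin{proof}
The space $Y_0(V)$ is a point. Let $\xi$ be the bundle of orthogonal complements over $Y_d(V)$. Its unit sphere bundle is $Y_{d+1}(V)$, and $\xi\oplus\C^d$ is the product bundle with fibre $V$. There is therefore a cofibre sequence
$$Y_{d+1}(V)_+\lra Y_d(V)_+\lra\Sigma^{-2d}S^V\sm Y_d(V)_+ ,$$
and the result follows by induction on $d$.
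\end{proof}

\subsection{Isolating a conjugacy class}

\begin{defn}
A set $\cV$ of representations of $G$ is \emph{separating} if every subgroup is the isotropy group of a vector in some member of $\cV$.
\end{defn}

The set of all representations is separating \cite[0.5.2]{Bredon}. If $G$ is finite, the regular representation $\rho$ is separating by itself. A separating set remains separating on restriction to a subgroup.

\begin{prop}\label{prop:key}
Let $\cV$ be separating. For every subgroup $H$, the $G$-spectrum $E_G\lr{H}$ is built from the spheres $S^V$, where $V$ runs over finite, possibly empty, sums of members of $\cV$.
\end{prop}

\begin{proof}
Let $\cS$ be the localizing subcategory generated by these spheres. It contains $S^0$ and is closed under smash products.

Suppose that $\cF$ is a union of families $\cF(V,d)$ with $V\in\cV$, and let $Y$ be the disjoint union of the corresponding Stiefel manifolds. Then $Y_+\in\cS$ by Lemma \ref{lem:stiefel}. The realization of the simplicial space $[j]\mapsto Y^{j+1}$ is a model for $E\cF$. Hence $E\cF_+$ and $\Et\cF$ lie in $\cS$.

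Choose $V\in\cV$ containing a vector $v$ with isotropy group $H$, and put
$$\cF=\cF(V,\dim_\C V^H),\qquad \cF'=\bigcup_{V'\in\cV}\cF\big(V',\dim_\C (V')^H+1\big).$$
Then $H\in\cF$ and $H\notin\cF'$. If $J\supsetneq H$, then $v\in V^H\setminus V^J$, so $J\notin\cF$. If $J\subsetneq H$, choose $V'\in\cV$ containing a vector with isotropy group $J$. Then $(V')^J\supsetneq (V')^H$, so $J\in\cF'$.

The spectrum $Z=E\cF_+\sm\Et\cF'$ lies in $\cS$, and $\Phi^JZ\simeq *$ unless $J\in\cF\setminus\cF'$. We have just seen that no subgroup in $\cF\setminus\cF'$ is strictly above or strictly below $H$ in the subconjugacy order. Consider the composite
$$E[\leq H]_+\sm Z\lra Z\lra \Et[\not\geq H]\sm Z .$$
If $J$ is conjugate to $H$, then $\Phi^J$ takes both maps to equivalences. Otherwise $\Phi^J$ kills both ends. The composite is therefore an equivalence, and $E[\leq H]_+\sm Z$ is a retract of $Z$.

Finally $[\leq H]\subseteq\cF$ and $[\leq H]\cap\cF'=[<H]$, so this retract is $E_G\lr{H}$.
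\end{proof}

\section{Fixed point equivalences}\label{sec:main}

We now prove the criterion and describe cases where (W) holds automatically.

\subsection{The criterion}
The group $W_{HN}(H)$ is the image of $N\cap N_G(H)$ in $W_G(H)$. In particular it is a closed normal subgroup, and it is all of $W_G(H)$ when $N=G$.

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group, $N$ a normal subgroup and $R$ a ring $G$-spectrum. Let $\cV$ be any separating set of representations. The fixed point adjunction is a Quillen equivalence if and only if both of the following hold.
\begin{itemize}
\item[(S)] $R\sm S^{-V}\in\cB$ for every $V\in\cV$.
\item[(W)] For every subgroup $H$, if $X$ is a $\Phi^HR$-module in spectra with $W_G(H)$-action and $X_{hW_{HN}(H)}\simeq *$, then $X\simeq *$.
\end{itemize}
\end{thm}

\begin{remark}
(i) If $R$ is concentrated over $N$, then $R\sm S^{-V}\simeq R\sm S^{-V^N}$, and $W_{HN}(H)=1$ whenever $\Phi^HR\not\simeq *$. Both conditions hold, and we recover the equivalence of \cite[Theorem 7.1]{GS}.

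(ii) Neither condition can be omitted. The first example in Subsection \ref{subsec:context} is complex stable, so it satisfies (S). The second satisfies (W), by Lemma \ref{lem:unip} below.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a subgroup $H$ write $W=W_G(H)$, $W'=W_{HN}(H)$ and $B=\Phi^HR$.

Suppose that (S) and (W) hold, and let $\Psi^NM\simeq *$. The category $\cB$ is closed under smashing with inflated spectra, so it contains $R\sm S^{-V}\sm G/L_+$ for $V\in\cV$ and $L\supseteq N$. Thus $\Psi^N(S^V\sm M)\simeq *$ for $V\in\cV$. By iteration the same holds for all finite sums $V$ of members of $\cV$.

Fix $H$ and put $L=HN$. The $L$-spectra $Z$ with $(Z\sm M)^L\simeq *$ form a localizing subcategory containing the restrictions of all these spheres. By Proposition \ref{prop:key} for the group $L$, it contains $E_L\lr{H}$. Formula \eqref{eq:stratum} gives
$$(S^{\Ad(W')}\sm\Phi^HM)_{hW'}\simeq * .$$
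Since $W'$ is normal in $W$, its adjoint representation extends to $W$. So $S^{\Ad(W')}\sm\Phi^HM$ is a $B$-module in spectra with $W$-action, and (W) shows that it is contractible. Hence $\Phi^HM\simeq *$ for all $H$, and $M\simeq *$. By Lemma \ref{lem:formal} the adjunction is an equivalence.

Conversely, suppose that the adjunction is an equivalence. Then $\cB$ contains every module, so (S) holds. Applying $\Phi^H$ to Lemma \ref{lem:formal}(3), we find that $B\sm W_+$ is finitely built from the modules $B\sm Y_+$ with $Y=(G/L)^H$ and $L\supseteq N$. Each such $Y$ is a closed $W$-manifold on which $W'$ acts trivially.

Let $X$ be a $B$-module with $X_{hW'}\simeq *$. For a $B$-module $P$, let $F_B(P,X)$ be the spectrum of underlying module maps, with $W$ acting by conjugation. The modules $P$ with $F_B(P,X)_{hW}\simeq *$ form a thick subcategory. It contains each $B\sm Y_+$, because
$$F(Y_+,X)_{hW'}\simeq DY_+\sm X_{hW'}\simeq * .$$
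It therefore contains $B\sm W_+$. A left invariant framing of $W$ gives $DW_+\simeq\Sigma^{-\dim W}W_+$, so
$$*\simeq F(W_+,X)_{hW}\simeq\Sigma^{-\dim W}X .$$
This proves (W).
\end{proof}

\subsection{Unipotent groups}
Lemma \ref{lem:chromatic} lets us study (W) one Morava $K$-theory at a time. The following terminology is adapted from \cite{MNN}.

\begin{defn}
A compact Lie group $\Gamma$ is \emph{$K$-unipotent} if, for spectra $Z$ with $\Gamma$-action, $K\sm Z_{h\Gamma}\simeq *$ implies $K\sm Z\simeq *$.
\end{defn}

Equivalently, $Z_{h\Gamma}\simeq *$ implies $Z\simeq *$ when $Z$ is a $K$-module with $\Gamma$-action. Write $\Gamma^0$ for the identity component. Recall that $\Gamma$ is \emph{$p$-toral} if $\Gamma^0$ is a torus and $\pi_0\Gamma$ is a $p$-group.

\begin{lemma}\label{lem:unip}
\leavevmode
\begin{enumerate}
\item An extension of $K$-unipotent groups is $K$-unipotent.
\item If the augmentation ideal of the Pontryagin ring $K_*(\Gamma)$ contains a homogeneous element that is not nilpotent, then $\Gamma$ is not $K$-unipotent.
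\item Tori are $K$-unipotent. If $K$ has characteristic $p$, so are $p$-toral groups.
\item If $K$ has characteristic $p$, then $\Gamma$ is $K$-unipotent if and only if $\pi_0\Gamma$ is a $p$-group and $\Gamma^0$ is $K$-unipotent.
\item $\Gamma$ is $H\Q$-unipotent if and only if it is connected. It is $H\Fp$-unipotent if and only if $\pi_0\Gamma$ is a $p$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Homotopy orbits may be formed in two stages.

(2) The telescope of right multiplication by such an element on $K\sm\Gamma_+$ is non-zero. Its homotopy orbit spectrum is the telescope of the zero map on $K$.

(3) By (1) it suffices to treat the circle and $C_p$. Let $\lambda$ be a faithful character, and let $Z$ be a $K$-module with $Z_{h\Gamma}\simeq *$. The Thom isomorphism gives $(S^\lambda\sm Z)_{h\Gamma}\simeq *$, and hence $(S(\lambda)_+\sm Z)_{h\Gamma}\simeq *$. For the circle this last spectrum is $Z$. For $C_p$ it is the cofibre of $1-g:Z\to Z$, where $g$ is a generator. Since $(1-g)^p=0$ on $\pi_*Z$, we again get $Z\simeq *$.

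(4) Sufficiency follows from (1) and (3). If $\Gamma$ is $K$-unipotent then so is $\Gamma^0$, since induction from $\Gamma^0$ preserves homotopy orbits and non-vanishing. Every component of $\Gamma$ contains an element of finite order. So if $\pi_0\Gamma$ is not a $p$-group, there is a $g\notin\Gamma^0$ of order $m$ prime to $p$. The element
\begin{equation}\label{eq:idem}
e=1-\tfrac1m(1+g+\dots+g^{m-1})\in K_0(\Gamma)
\end{equation}
is an idempotent of augmentation zero. It has non-zero image in $K_0(\pi_0\Gamma)$, so (2) applies.

(5) The same idempotent shows that disconnected groups are not $H\Q$-unipotent. It remains to treat connected $\Gamma$ with $K=H\Q$ or $H\Fp$. The Postnikov tower of $K\sm\Gamma_+$ is finite, and $\Gamma$ acts trivially on its layers. Hence, for a $K$-module $Z$, the spectrum $Z\simeq(\Gamma_+\sm Z)_{h\Gamma}$ is finitely built from $Z_{h\Gamma}$.
\end{proof}

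\subsection{Consequences of the criterion}

\begin{cor}\label{cor:suff}
Suppose that $R$ satisfies (S). Suppose also that whenever $K\sm\Phi^HR\not\simeq *$, at least one of $W_G(H)$ and $W_{HN}(H)$ is $K$-unipotent. Then the fixed point adjunction is a Quillen equivalence.
\end{cor}

\begin{proof}
Each $K\sm R$ satisfies (S) by extension of scalars. It satisfies (W) by hypothesis, since $X_{hW_{HN}(H)}\simeq *$ implies $X_{hW_G(H)}\simeq *$. Apply Theorem \ref{thm:main} and Lemma \ref{lem:chromatic}.
\end{proof}

\begin{cor}\label{cor:ptoral}
Condition (S) alone is necessary and sufficient in each of the following cases:
\begin{enumerate}
\item $G$ is a torus, or $N$ is a central torus;
\item $R[1/p]\simeq *$, and either $G$ is $p$-toral or $N$ is a finite $p$-group.
\end{enumerate}
In particular, if $N=G$ is a finite $p$-group and $R[1/p]\simeq *$, the adjunction is an equivalence if and only if $R$ builds the single module $R\sm S^{-\rho}$.
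\end{cor}

\begin{proof}
In case (1), one of $W_G(H)$ and $W_{HN}(H)$ is a torus. In case (2) only Morava $K$-theories of characteristic $p$ occur, and $W_{HN}(H)$ is a subquotient of $N$. By Lemma \ref{lem:unip}(3) and Corollary \ref{cor:suff}, it remains to see that $W_G(H)$ is $p$-toral when $G$ is.

Put $T=G^0$. The normal subgroup $(N_G(H)\cap T)/(H\cap T)$ has $p$-power index in $W_G(H)$. It is the fixed subgroup for the action of the $p$-group $P=H/(H\cap T)$ on the torus $T/(H\cap T)$. The norm map of this action has connected image, and it raises fixed elements to the power $|P|$. So the component group of the fixed subgroup is killed by $|P|$.
\end{proof}

\begin{example}
For every $p$-toral $G$ and every $N$, the adjunction is an equivalence for $R=H\Fp\sm MU_G$. The first example in Subsection \ref{subsec:context} shows that the hypothesis on $p$ cannot be dropped, even when $R$ is complex stable and the group acts trivially on all coefficients. (Some such hypothesis is therefore also needed in Lemma 4.6 of the preprint version of \cite{GS}.)
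\end{example}

In the other direction, the trivial subgroup already gives a restriction.

\begin{cor}\label{cor:nec}
Suppose that $N=G$ and that $\Phi^1R$ is a spectrum $k$ with trivial $G$-action. If the adjunction is an equivalence and $K\sm k\not\simeq *$, then $G$ is $K$-unipotent.
\end{cor}

\begin{proof}
Let $Z$ be a $K$-module with $Z_{hG}\simeq *$. The $\Phi^1R$-module $k\sm Z$ has trivial homotopy orbits, so it is contractible by (W). Since $Z$ is a wedge of suspensions of $K$, it follows that $Z\simeq *$.
\end{proof}

\section{Eilenberg--Moore examples}\label{sec:EM}

From now on $N=G$. Let $k$ be an $MU$-algebra and put $R=F(EG_+,k)$, so that $R^G=F(BG_+,k)$. We say that the \emph{Eilenberg--Moore equivalence holds for $(G,k)$} if the fixed point adjunction for $R$ is a Quillen equivalence. In this case the action of $W_G(H)$ on $\Phi^HR$ can be analysed, and (W) reduces to a condition on centralizers.

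\subsection{Geometric fixed points of Borel cohomology}
The ring $R$ is an algebra over the commutative ring $R_0=F(EG_+,MU)$. Let $\xi$ be a complex vector bundle of rank $r$ over a finite complex $Y$, equivariant for some subgroup of $G$. The Thom isomorphism and the projective bundle theorem give equivariant equivalences of $R_0$-modules
\begin{equation}\label{eq:thom}
R_0\sm Y^\xi\simeq\Sigma^{2r}R_0\sm Y_+,\qquad R_0\sm\mathbb{P}(\xi)_+\simeq\bigvee_{0\leq i<r}\Sigma^{2i}R_0\sm Y_+ .
\end{equation}
Indeed, the usual maps are underlying equivalences between cofree spectra. In particular $R$ is complex stable.

Let $V$ be a faithful representation of $G$, with flag manifold $\Fl(V)$. By \eqref{eq:thom}, $R_0\sm\Fl(V)_+$ is a wedge of suspensions of $R_0$. A non-abelian subgroup $H$ fixes no flag, so $\Phi^HR_0$ and $\Phi^HR$ are contractible.

\begin{lemma}\label{lem:borel}
Let $A$ be an abelian subgroup. Put $B=\Phi^AR$, $W=W_G(A)$, $C=C_G(A)$ and $\Cb=C/A$.
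\begin{enumerate}
\item If $X$ is a $B$-module with $W$-action and $X_{hW}\simeq *$, then $X_{h\Cb}\simeq *$.
\item If $X$ is a $B$-module with $\Cb$-action and $X_{h\Cb}\simeq *$, then $X_{hC}\simeq *$.
\item As a spectrum with $C$-action, $B$ is built from spectra with trivial action.
\item If $A$ has a quotient of prime order $q$, there is a ring map from the Tate spectrum $k^{tC_q}$ to $B$, and all primes other than $q$ are invertible in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $B$-module $X$ is a module over $\Phi^AR_0$. So whenever $R_0\sm Y_+$ is built from $R_0$, we may apply $\Phi^A$ and tensor with $X$ to build $Y^A_+\sm X$ from $X$ in the same way.

(1) By this observation $(\Fl(V)^A_+\sm X)_{hW}\simeq *$. Write $V=\bigoplus V_\alpha$ as a sum of weight spaces for $A$. The components of $\Fl(V)^A$ correspond to orderings of the weights, counted with multiplicity. Each component is $C$-equivariantly a copy of $F=\prod\Fl(V_\alpha)$. An element of $N_G(A)$ preserving a component fixes every weight, and so lies in $C$ because $V$ is faithful.

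Thus $W\times_{\Cb}F$ is a union of components of $\Fl(V)^A$, and $(F_+\sm X)_{h\Cb}\simeq *$. The $C$-space $F$ is an iterated projective bundle on which $A$ acts trivially. By \eqref{eq:thom}, $X$ is a $\Cb$-equivariant retract of $F_+\sm X$, and the claim follows.

(2) The group $U=\prod U(V_\alpha)$ contains $C$, and $A$ is central in it. For a maximal torus $T$ of $U$, the map $U/A\to U/T=F$ is a principal bundle for the torus $T/A$. It is thus an iterated circle bundle of $C$-equivariant line bundles. By \eqref{eq:thom}, $R_0\sm U/A_+$ is finitely built from $R_0$, $C$-equivariantly. Since $A$ acts trivially on $U/A$, we get $(U/A_+\sm X)_{h\Cb}\simeq *$. Now
$$X_{hC}\simeq((EU/A)_+\sm X)_{h\Cb},$$
and $EU/A$ is built from cells of type $U/A$.

(3) Since $A$ is normal in $C$, the spectrum $B$ is the homotopy colimit of the spectra $(S^{V'}\sm R)^A$, over representations $V'$ of $C$ with $(V')^A=0$. By \eqref{eq:thom}, each of these is a suspension of $R^A\simeq F((EC/A)_+,k)$.

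Since $A$ is central, multiplication is a homomorphism $C\times A\to C$. Choose a map $EC\times EA\to EC$ equivariant for it. Dividing by $A$ gives a $C$-map $EC\times BA\to EC/A$ that is an underlying equivalence. So the $C$-action on $R^A$ is trivial.

(4) Apply $\Phi^A$ to the ring map from the inflation of $F((EC_q)_+,k)$ to $F(EA_+,k)$. For a prime $p\neq q$ we have $k^{tC_q}/p\simeq(k/p)^{tC_q}\simeq *$.
\end{proof}

\subsection{The centralizer criterion}

\begin{thm}\label{thm:borel}
Let $k$ be an $MU$-algebra. The Eilenberg--Moore equivalence holds for $(G,k)$ if and only if every abelian subgroup $A$ of $G$ satisfies the following conditions.
\begin{itemize}
\item[(a)] If $H\Q\sm\Phi^AR\not\simeq *$, then $C_G(A)/A$ is connected.
\item[(b)] If $K$ has positive characteristic and $K\sm\Phi^AR\not\simeq *$, then $C_G(A)$ is $K$-unipotent.
\end{itemize}
\end{thm}

\begin{proof}
We keep the notation of Lemma \ref{lem:borel}. Suppose that (a) and (b) hold. Since $R$ is complex stable, it suffices by Theorem \ref{thm:main} and Lemma \ref{lem:chromatic} to check (W) for each $K\sm R$. Only abelian subgroups $A$ with $K\sm B\not\simeq *$ need be considered.

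Let $X$ be a $K\sm B$-module with $X_{hW}\simeq *$. By Lemma \ref{lem:borel}(1) and (2), both $X_{h\Cb}$ and $X_{hC}$ are contractible. If $K=H\Q$, then $\Cb$ is $K$-unipotent by (a) and Lemma \ref{lem:unip}(5). Otherwise $C$ is $K$-unipotent by (b). In either case $X\simeq *$.

Conversely, suppose that the equivalence holds and $K\sm B\not\simeq *$. We claim that for a $K$-module $Z$ with $C$-action,
\begin{equation}\label{eq:claim}
Z_{hC}\simeq *\quad\mbox{implies}\quad Z_{hA}\simeq * .
\end{equation}
Consider the $B$-module $X=B\sm Z_{hA}$ with its $\Cb$-action. By Lemma \ref{lem:borel}(3),
$$X_{h\Cb}\simeq(B\sm Z)_{hC}\simeq * .$$
The induced $B$-module $W_+\sm_{\Cb}X$ thus has trivial homotopy orbits, so it is contractible by (W). Since $\Cb$ has finite index in $W$, it follows that $X\simeq *$. As $Z_{hA}$ is a wedge of suspensions of $K$, this proves \eqref{eq:claim}.

If $K$ has characteristic $p$, then $A$ is $p$-toral by Lemma \ref{lem:borel}(4), and hence $K$-unipotent. So \eqref{eq:claim} gives (b).

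If $K=H\Q$ and $\Cb$ is disconnected, choose $g\in C$ of finite order with image outside $\Cb^0$. Form $e$ as in \eqref{eq:idem}, and let $Z$ be the summand $(H\Q\sm C_+)e$. Then $Z_{hC}\simeq *$, but $Z_{hA}\simeq(H\Q\sm\Cb_+)e\not\simeq *$. This contradicts \eqref{eq:claim} and proves (a).
\end{proof}

\begin{example}
Let $k$ be a non-zero discrete commutative ring. By \cite[Corollary 8.1]{GS}, the Eilenberg--Moore equivalence holds for $(G,Hk)$ if $G$ is connected, or if $\pi_0G$ is a $p$-group and $p$ is nilpotent in $k$.

These are the only cases. Suppose that the equivalence holds and $G$ is disconnected, and take $A=1$. By (a), $k$ has characteristic $m>0$. By (b) and Lemma \ref{lem:unip}(5), $\pi_0G$ is a $p$-group for every prime $p$ dividing $m$.
\end{example}

\section{Connected groups}\label{sec:connected}

By Lemma \ref{lem:unip}(4), unipotence is a question about connected groups. We answer it at heights one and two and at all large heights, and deduce the classification announced in the introduction. We say that a group \emph{has $p$-torsion} if its integral homology does.

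\subsection{A sufficient condition}
The next result combines the Leray--Hirsch argument of \cite{MNN} with Landweber's filtration theorem.

\begin{prop}\label{prop:LH}
Let $G$ be connected and let $k$ be an $MU$-algebra. Suppose that $k_*/p=0$ whenever $\pi_1G$ has $p$-torsion, and that $k_*/(p,v_1)=0$ whenever $G$ has $p$-torsion. Then the Eilenberg--Moore equivalence holds for $(G,k)$.
\end{prop}

\begin{proof}
Let $T$ be a maximal torus. We first show that $k^*(BT)\to k^*(G/T)$ is surjective.

Let $D$ be the cokernel of this map for $k=MU$. We may replace $BT$ by a finite product of projective spaces, so $D$ is a finitely presented $MU_*MU$-comodule. Both spaces have only even cells, so the cokernel for $k$ is $k_*\otimes_{MU_*}D$. By \cite{Lan}, $D$ has a finite filtration whose quotients are suspensions of $MU_*$ or of $MU_*/I_{p,r}$, where $I_{p,r}=(p,v_1,\dots,v_{r-1})$ and $r\geq1$.

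The map $H^*(BT)\to H^*(G/T)$ is surjective rationally, and it is surjective $p$-locally if $G$ has no $p$-torsion \cite{Borel}. The same then holds for $MU$, by Nakayama's lemma. So the quotient $MU_*$ does not occur, and $I_{p,r}$ occurs only if $G$ has $p$-torsion.

Suppose that $\pi_1G$ has no $p$-torsion. Then $G$ has a cover $G'$ of degree prime to $p$ with torsion-free fundamental group. For its maximal torus $T'$, the representation ring of $T'$ surjects onto $KU^0(G'/T')$ \cite{Pit,Hod}. Here $G'/T'=G/T$, and $BT'\to BT$ is a $p$-local equivalence. Hence $(KU_*)_{(p)}\otimes_{MU_*}D=0$. Since $KU$ is Landweber exact, $I_{p,1}$ does not occur.

By hypothesis, each quotient that can occur vanishes on tensoring with $k_*$. This proves surjectivity.

Now lift a basis of the free right $k^*$-module $k^*(G/T)$ to $k^*(BT)$. This gives a map of right $R$-modules from a finite wedge of suspensions of $R$ to $F(G/T_+,R)$. It is an underlying equivalence of cofree spectra, and hence an equivalence. So for any $R$-module $M$, the spectrum $F(G/T_+,M)$ is a non-empty wedge of suspensions of $M$.

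If $M^G\simeq *$, it follows that $M^T\simeq *$. By Corollary \ref{cor:ptoral}(1), $M$ is then contractible as a $T$-spectrum. Hence $F(G/T_+,M)\simeq *$, and so $M\simeq *$.
\end{proof}

\subsection{Unipotence and chromatic height}
For a connected group $\Gamma$, let $\widetilde\Gamma$ denote the universal cover of its commutator subgroup. We use the following known facts.
\begin{itemize}
\item[(F1)] The Pontryagin ring $K(n)_*K(\Z,n+1)$ has no non-zero homogeneous nilpotent elements (\cite{RW}, and \cite[Appendix]{JW} for $p=2$).
\item[(F2)] The class $Q_1\iota\in H^{2p+2}(K(\Z,3);\Fp)$ lifts to $BP$-cohomology, where $Q_1$ is the Milnor primitive \cite{Tam}.
\item[(F3)] If $\Gamma$ is simple and simply connected with $p$-torsion, then $Q_1x_3\neq0$ for the generator $x_3\in H^3(\Gamma;\Fp)$ \cite{MT}. The cases are $Spin(m)$ for $m\geq7$ and the five exceptional groups at $p=2$, where $x_3^2\neq0$; and $F_4,E_6,E_7,E_8$ at $p=3$ and $E_8$ at $p=5$, where $\beta P^1x_3\neq0$.
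\item[(F4)] If $P$ is a finite abelian $p$-group and $n\geq2$, a local system of $K(n)$-modules on $K(P,2)$ with contractible homotopy colimit is contractible. Indeed, the colimit agrees with the limit \cite{HL}, and the limit functor detects equivalences (\cite[\S5.4]{HL}, \cite[Theorem B]{BCSY}).
\end{itemize}

\begin{prop}\label{prop:heights}
Let $\Gamma$ be connected and fix a prime $p$.
\begin{enumerate}
\item $\Gamma$ is $K(1)$-unipotent if and only if $\pi_1\Gamma$ has no $p$-torsion.
\item $\Gamma$ is $K(2)$-unipotent if and only if $\widetilde\Gamma$ has no $p$-torsion.
\item $\Gamma$ is $K(n)$-unipotent for all sufficiently large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with an obstruction. Suppose that $f:\Gamma\to K(\Z,n+1)$ is a loop map. Suppose also that some $x\in BP^d(K(\Z,n+1))$, with $0<d<2p^n-1$, has $f^*x$ non-zero on reduction to $H^d(\Gamma;\Fp)$.

In the Atiyah--Hirzebruch spectral sequence for $K(n)^*(\Gamma)$, differentials have length at least $2p^n-1$, so none can hit this class. Thus $f$ is non-zero on reduced $K(n)$-cohomology, and hence on reduced $K(n)$-homology. By (F1) and Lemma \ref{lem:unip}(2), $\Gamma$ is not $K(n)$-unipotent.

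(1) Suppose that $\pi_1\Gamma$ has a summand $\Z/p^j$ with $j\geq1$. Loop the composite $B\Gamma\to K(\Z/p^j,2)\to K(\Z,3)$. The resulting class in $H^2(\Gamma;\Z)$ generates a summand $\Z/p^j$, so it is non-zero mod $p$. The obstruction applies, with $x$ the complex orientation. If $\pi_1\Gamma$ has no $p$-torsion, apply Proposition \ref{prop:LH} and Corollary \ref{cor:nec} with $k=v_1^{-1}MU_{(p)}$.

(2) There are finite coverings $\widetilde\Gamma\times T\to\Gamma'\to\Gamma$, with $T$ a torus, such that the first has degree prime to $p$ and the second has kernel a $p$-group $P$.

The first covering is a $K(2)$-homology equivalence, so it gives an equivalence of $K(2)$ group rings. Thus $\widetilde\Gamma\times T$ is $K(2)$-unipotent if and only if $\Gamma'$ is. If $\Gamma$ is $K(2)$-unipotent, so is $\Gamma'$, by Lemma \ref{lem:unip}(1) and (3). The converse follows from (F4) and the fibration $B\Gamma'\to B\Gamma\to K(P,2)$. We may therefore assume that $\Gamma=\widetilde\Gamma\times T$.

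If $\widetilde\Gamma$ has no $p$-torsion, apply Proposition \ref{prop:LH} and Corollary \ref{cor:nec} with $k=MU_{(p)}$. Otherwise choose a simple factor with $p$-torsion, and loop the map $B\Gamma\to K(\Z,4)$ given by the generator for that factor. Since $2p+2<2p^2-1$, the obstruction applies by (F2) and (F3).

(3) Embed $\Gamma$ in a unitary group $U$, and let $Z$ be a $K$-module with $\Gamma$-action. We claim that $Z_{h\Gamma}\simeq *$ if and only if $(U_+\sm Z)_{h\Gamma}\simeq *$. The forward implication follows from Lemma \ref{lem:stiefel} and Thom isomorphisms, since $U$ is a Stiefel manifold. For the converse, repeated use of the forward implication gives $(U^j_+\sm Z)_{h\Gamma}\simeq *$ for all $j\geq1$. The claim follows because $E\Gamma$ is the realization of $[j]\mapsto U^{j+1}$.

As $U$ is a finite free $\Gamma$-complex, the functor $Z\mapsto(U_+\sm Z)_{h\Gamma}$ on spectra with $\Gamma$-action is corepresented by a compact object. Let $\Lambda$ be the localization of $\Sigma^\infty\Gamma_+$ away from this object. As in Lemma \ref{lem:chromatic}, $\Lambda$ is equivalent to its own endomorphism spectrum, so it is a ring spectrum.

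The $K$-module $K\sm\Lambda$ is local, and so has trivial homotopy orbits by the claim. Conversely, any $K$-module $Z$ with $Z_{h\Gamma}\simeq *$ is local, so that $Z\simeq\Hom_{K\sm\Gamma_+}(K\sm\Lambda,Z)$. Hence $\Gamma$ is $K$-unipotent if and only if $K\sm\Lambda\simeq *$.

By Lemma \ref{lem:unip}(5), $H\Fp\sm\Lambda\simeq *$. Now $H\Fp$ is the homotopy colimit of the spectra $P(m)=BP/(p,v_1,\dots,v_{m-1})$, so the unit of $P(m)\sm\Lambda$ is null for some $m$. For $n\geq m$ there is a unit preserving map $P(m)\to K(n)$, and therefore $K(n)\sm\Lambda\simeq *$.
\end{proof}

\subsection{Classifications}
The hypothesis of the next theorem is satisfied by every non-zero Landweber exact $MU$-algebra, and by $BP\lr{n}$ for $n\geq2$.

\begin{thm}\label{thm:landweber}
Let $k$ be a non-zero $MU$-algebra. Suppose that for every prime $p$, the elements $p$, $v_1$ and $v_2$ act injectively on $k_*$, $k_*/p$ and $k_*/(p,v_1)$ respectively. The Eilenberg--Moore equivalence holds for $(G,k)$ if and only if
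\begin{enumerate}
\item $G$ is connected,
\item $\pi_1G$ has no $p$-torsion whenever $k_*/p\neq0$, and
\item $G$ has no $p$-torsion whenever $k_*/(p,v_1)\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency is Proposition \ref{prop:LH}. For necessity we use Corollary \ref{cor:nec}. Since $k_*$ is non-zero and torsion-free, $G$ is $H\Q$-unipotent, which gives (1).

Suppose that $k_*/I_{p,r}\neq0$, with $r=1$ or $2$. The regularity hypothesis shows that $(v_r^{-1}MU/I_{p,r})\sm_{MU}k\not\simeq *$, and hence $(v_r^{-1}MU/I_{p,r})\sm k\not\simeq *$. The spectrum $v_r^{-1}MU/I_{p,r}$ has the same Bousfield class as $K(r)$ \cite[Theorem 2.1]{Rav}. So $K(r)\sm k\not\simeq *$, and $G$ is $K(r)$-unipotent.

For $r=1$, Proposition \ref{prop:heights} gives (2). For $r=2$, it shows that $\widetilde G$ has no $p$-torsion, and (2) applies as well. Then $G$ is covered, with degree prime to $p$, by a space homeomorphic to the product of $\widetilde G$ and a torus. This gives (3).
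\end{proof}

For example, the equivalence holds for $MU$ exactly when $G$ is connected with torsion-free homology. For Morava $E$-theory of height at least two, it holds exactly when $G$ is connected with no $p$-torsion. More groups are allowed when the coefficients are themselves $p$-torsion.

\begin{cor}\label{cor:morava}
Let $G$ be connected. The Eilenberg--Moore equivalence holds for $(G,K(1))$ if and only if $\pi_1G$ has no $p$-torsion. It holds for $(G,K(2))$ if and only if $\widetilde G$ has no $p$-torsion. It holds for $(G,K(n))$ for all sufficiently large $n$.
\end{cor}

\begin{proof}
Necessity follows from Corollary \ref{cor:nec} and Proposition \ref{prop:heights}. For sufficiency we use Theorem \ref{thm:borel}, in which only $K=K(n)$ can occur. We have $K(n)^{tC_q}\simeq *$ for all primes $q$ \cite{GSad}. So by Lemma \ref{lem:borel}(4), only tori $A$ need be considered.

Centralizers of tori in $G$ are connected and fall into finitely many conjugacy classes. Their Dynkin diagrams are subdiagrams of that of $G$, and they inherit from $G$ each of the two conditions on $p$-torsion \cite{Borel}. Proposition \ref{prop:heights} completes the proof.
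\end{proof}

Thus the equivalence holds for $PU(p)$ with coefficients $K(2)$, although it fails with coefficients $K(1)$ or $E_2$. We also obtain the converse of the theorem of Mathew, Naumann and Noel on equivariant $K$-theory.

\begin{cor}
For $R=KU_G$ and $N=G$, the fixed point adjunction is a Quillen equivalence if and only if $G$ is connected and $\pi_1G$ is torsion-free.
\end{cor}

\begin{proof}
Sufficiency is proved in \cite[\S8]{MNN}. Conversely, $\Phi^1KU_G$ is $KU$ with trivial action. By Corollary \ref{cor:nec}, $G$ is $H\Q$-unipotent and is $K(1)$-unipotent at every prime. Apply Lemma \ref{lem:unip}(5) and Proposition \ref{prop:heights}(1).
\end{proof}

\begin{remark}\label{rem:open}
Theorems \ref{thm:main} and \ref{thm:borel} apply at every height. However, for a connected group $\Gamma$ with $p$-torsion, Proposition \ref{prop:heights} leaves finitely many $n\geq3$ for which we have not decided $K(n)$-unipotence. By Lemma \ref{lem:unip}(2), it is necessary that every homogeneous element of the augmentation ideal of $K(n)_*(\Gamma)$ be nilpotent. We do not know whether this is sufficient.
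\end{remark}

\end{document}
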